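\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frX}{\mathfrak{X}}

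\begin{document}

\title{From ordered Kulikov models to degenerations of hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shafi and Tschanz that stable
zero-dimensional subschemes on expansions of a type III degeneration of K3
surfaces form a good degeneration of hyperk\"ahler varieties. Once the
components of the special fibre are ordered, each expansion is a single
blow-up, the moduli stack is a torus quotient, and limits are found by adding
non-decreasing sequences of integers. The proof applies to every Kulikov model
and determines the dual complex for any number of points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hilbert schemes of points on K3 surfaces supply hyperk\"ahler varieties in
every even dimension \cite{Beauville}. A degenerating family of K3 surfaces
has, after base change, a semistable model with trivial canonical bundle, and
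one would like such a model for its Hilbert schemes too. The minimal model
program provides dlt models \cite{KLSV}, but does not describe them.

In this paper we reprove the theorem of Shafi and Tschanz \cite{ST}, who
obtained explicit semistable models, as Deligne--Mumford stacks, for
degenerations of type III. We work with the same stacks, and derive their
properties from one observation: a sum of non-decreasing functions is constant
on an interval only if every summand is.

Good degenerations of hyperk\"ahler varieties were studied by Nagai
\cite{Nagai}. When the degenerate surface has no triple points, Li and Wu
\cite{LW} degenerated its Hilbert schemes using the expansions of \cite{Li}.
Gulbrandsen, Halle and Hulek \cite{GHH} presented the resulting stack as a
torus quotient, and with Zhang \cite{GHHZ} they found its dual complex and its
logarithmic symplectic form. Triple points are allowed in the logarithmic theory
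of Maulik and Ranganathan \cite{MR}, which depends on polyhedral choices.
Tschanz \cite{CT,CT2} constructed explicit expansions of $xyz=t$, and these are
the ones globalised in \cite{ST}. Logarithmic Hilbert schemes have since been
used to degenerate generalised Kummer varieties \cite{KH}.

\subsection{Results}

Let $X\to C$ be a semistable degeneration of surfaces. A \emph{labelling} is a
decomposition $X_0=D_0+\dots+D_r$ of the special fibre in which each $D_i$ is a
disjoint union of components. One always exists: list the components in any
order. A labelling determines a family $\frX\to\frC$ over the stack of
expansions (Section \ref{sec:blowup}). For $m\geq 1$, let
$\frM=\frM^m_{\mathrm{LW}}$ be the stack of Li--Wu stable subschemes of length
$m$ in its fibres.

\begin{maintheorem}\label{thm:A}
The stack $\frM$ is Deligne--Mumford, and is proper and semistable over $C$,
with fibre $\Hilb^m(X_c)$ over each $c\neq0$. If $X\to C$ is a Kulikov model of
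K3 surfaces, then $\frM\to C$ is a good degeneration of irreducible holomorphic
symplectic varieties, of the same type as $X\to C$.
\end{maintheorem}

The labelling makes the dual complex of $X_0$ into a simplicial set $\Gamma$.

\begin{maintheorem}\label{thm:B}
The dual complex $\Pi$ of the special fibre of $\frM$ is the delta-complex of
non-degenerate simplices of $\Sym^m\Gamma$. Its $k$-simplices correspond to the
strata of dimension $2m-k$, which have base codimension $k+1$. For a type III
Kulikov model, $\Pi$ has dimension $2m$ and is homeomorphic to $\CC\PP^m$.
\end{maintheorem}

The quartic and cube constructions of \cite{ST} come from particular labellings
(Proposition \ref{prop:compare}), so these statements contain the two main
theorems of that paper. For $m=2$ the numbers of simplices are
$(10,45,110,120,48)$ and $(21,150,420,480,192)$ respectively.

The proof in \cite{ST} glues local blow-ups, shows projectivity with convex
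functions, glues the torus actions, and selects representatives with ``maximal
limits'' in order to apply Luna's slice theorem. It refers to \cite{CT} for
properness and to \cite{CT2} for the $2$-form. Here the first three steps are
replaced by Definition \ref{def:Xn}, the selection of representatives by the
equation \eqref{eq:balanced}, and the proof of properness by the identity
\eqref{eq:sum}. No theorem of \cite{ST,CT,CT2,GHH,GHHZ,MR} is used. The
standard facts that we need are stated in Section \ref{sec:background}.

Several of the ideas have precedents. For $r=1$, equation \eqref{eq:balanced} is
the numerical description of GIT stability in \cite[Theorem 2.9]{GHH}, and the
plan of choosing one representative of each stable subscheme comes from
\cite{GHH} and \cite{ST}. Finding a limit from the valuations of its points is
the method of \cite{MR,CT}. Our charts come from the classical staircase
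triangulation of a product of simplices; compare the resolution of products of
semistable families in \cite{Hartl}. The treatment of the $2$-form and the
statement of Theorem \ref{thm:B} extend those of \cite{GHHZ}.

\subsection{Future directions}

We do not address the projectivity of the coarse space of $\frM$. It would be
interesting to know whether \eqref{eq:balanced} describes a GIT stable locus for
every $r$, and to describe the birational maps between the models given by
different labellings.

\subsection{Organisation}

Section \ref{sec:background} fixes the definitions. In Section \ref{sec:global}
we construct the expansions and prove Theorem \ref{thm:A}. In Section
\ref{sec:dual} we prove Theorem \ref{thm:B} and count simplices.

\section{Background}\label{sec:background}

We work over $\CC$. Points are geometric points, and $[n]=\{0,\dots,n\}$.

\subsection{Degenerations of surfaces and their expansions}

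\subsubsection{Semistable families}
Let $C$ be a smooth curve with an \'etale function $t\colon C\to\AAA^1$
vanishing at a single point $0$, and put $C^\circ=C\setminus\{0\}$. A flat
family over $C$ is \emph{semistable} if its total space is smooth and its fibre
over $0$ is a reduced simple normal crossings divisor. For a Deligne--Mumford
stack, this is required of an \'etale atlas. Throughout, $X\to C$ is a proper
semistable family of surfaces, smooth over $C^\circ$, with a fixed labelling
$X_0=D_0+\dots+D_r$. We allow $X$ to be an algebraic space, since small
resolutions need not be schemes.

\subsubsection{The stack of expansions}\label{sec:stackC}
Let $C[n]=C\times_{\AAA^1}\AAA^{n+1}$ be the space of factorisations
$t=t_0\cdots t_n$. The torus
$T_n=\{(\lambda_0,\dots,\lambda_n):\prod\lambda_j=1\}$ acts by scaling the
$t_j$, and we put $\frC[n]=[C[n]/T_n]$. The \emph{base codimension} of a point
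is the number of $t_j$ which vanish there. An increasing injection
$\iota\colon[k]\to[n]$ gives a map $C[k]\to C[n]$, which fills the positions
outside the image of $\iota$ with $1$. It identifies $\frC[k]$ with the open
substack of $\frC[n]$ on which the coordinates in those positions are non-zero.

Li's \emph{stack of expansions} $\frC$ is obtained from the $\frC[n]$ by making
all these identifications \cite{Li,LW,ACFW}. It does not depend on $X$, and it is
the stack used in \cite{CT,ST}. The identifications are \'etale and create no
automorphisms. Explicitly:
\begin{itemize}
\item $\frC\to C$ is an isomorphism over $C^\circ$. Over $0$ the stack $\frC$
has one point $o_k$ for each $k\geq0$, the image of the origin of $C[k]$, with
automorphism group $T_k$.
\item $\frC[n]\to\frC$ is representable and \'etale. Its fibre over $o_k$ has
one point for each increasing injection $[k]\to[n]$.
\end{itemize}

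\subsubsection{Hilbert schemes of points}\label{sec:fogarty}
If $W\to B$ is a smooth separated family of surfaces of finite type, then
$\Hilb^m(W/B)\to B$ is separated, of finite type and smooth of relative
dimension $2m$. The Hilbert scheme of a connected smooth surface is connected,
and the reduced subschemes are dense in it. These are theorems of Fogarty
\cite{Fogarty}; see \cite{Rydh} for the passage to algebraic spaces.

\subsubsection{The valuative criterion}\label{sec:valuative}
Consider a stack of finite type over $C$ with affine diagonal, and a dense open
substack. To prove properness it suffices to check the following for each
discrete valuation ring $R$ over $C$, with fraction field $K$, and each
$K$-point of the open substack over $C$. After an extension of discrete valuation
rings, the point extends to $R$, and any two extensions are related by an
isomorphism which is the identity over $K$. See \cite{Stacks}.

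\subsection{Good degenerations of hyperk\"ahler varieties}\label{sec:HK}

\begin{definition}
A proper semistable family $\mathcal Y\to C$, whose general fibre is an
irreducible holomorphic symplectic variety of dimension $2m$, is a \emph{good
degeneration} if $\Omega^2_{\mathcal Y/C}(\log\mathcal Y_0)$ has a section
$\sigma$ with $\wedge^m\sigma$ nowhere zero. Its \emph{type}, I, II or III, is
the nilpotency index of the logarithm of the unipotent part of the monodromy on
$H^2$. We call $X\to C$ a \emph{Kulikov model} if it is a good degeneration of K3
surfaces.
\end{definition}

A Kulikov model has type III exactly when the dual complex of $X_0$ is a
triangulated $2$-sphere. We use two results of Beauville
\cite[Section 6]{Beauville}; for the first, see also \cite[Chapter 1]{Nakajima}.
\begin{itemize}
\item The form $\sum_a d\xi_a\wedge d\eta_a$, defined on reduced subschemes
$\{(\xi_a,\eta_a)\}\subset\CC^2$, extends to a symplectic form on
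$\Hilb^m(\CC^2)$.
\item If $S$ is a K3 surface and $m\geq2$, then $\Hilb^m(S)$ is irreducible
holomorphic symplectic. Its second rational cohomology is canonically
$H^2(S,\QQ)\oplus\QQ\delta$, where $\delta$ is the class of the divisor of
non-reduced subschemes.
\end{itemize}

\subsection{The quartic and the cube}\label{sec:examples}

The two examples of \cite{ST} are small resolutions of the pencils
\[
tf_4+x_0x_1x_2x_3=0\ \text{ in }\PP^3,\qquad
tf_{2,2,2}+x_0x_1y_0y_1z_0z_1=0\ \text{ in }(\PP^1)^3,
\]
with $f_4$ and $f_{2,2,2}$ general. Here $C\subset\AAA^1$ omits the other
singular members. Both are Kulikov models, by adjunction. In the \emph{quartic}
case $X_0$ has components $Y_1,\dots,Y_4$ and its dual complex is the boundary of
a tetrahedron. In the \emph{cube} case it is the boundary of an octahedron, and
$Y_{(1)},Y_{(2)},Y_{(3)}$ denote the three unions of opposite components. We use
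the labellings
\begin{equation}\label{eq:labels}
(D_0,D_1,D_2,D_3)=(Y_1,Y_4,Y_3,Y_2),\qquad
(D_0,D_1,D_2)=(Y_{(1)},Y_{(3)},Y_{(2)}).
\end{equation}

\section{Global construction}\label{sec:global}

\subsection{A single blow-up}\label{sec:blowup}

Choose local equations $x_i$ for the $D_i$ with $x_0\cdots x_r=t$. Write
$x_{<i}=x_0\cdots x_{i-1}$, and define $t_{<j}$ and $t_{\geq j}$ in the same way.

\begin{definition}\label{def:Xn}
The \emph{expanded degeneration} $X[n]$ is the blow-up of $X\times_CC[n]$ in the
product of the ideals
\[
(x_{<i},\,t_{<j}),\qquad 1\leq i\leq r,\quad 1\leq j\leq n.
\]
We write $\pi\colon X[n]\to X$ for the projection.
\end{definition}

Locally on $X$, this is the closure of the graph of the rational functions
$q_{ij}=x_{<i}/t_{<j}$. The ideals are globally defined and $T_n$-invariant.
Hence $T_n$ acts on $X[n]$, and $X[n]\to C[n]$ is proper, and is projective if
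$X\to C$ is. Nothing is modified over the dense open set $t\neq0$.

Let $\iota\colon[k]\to[n]$ be an increasing injection. Over the corresponding
open set $C[k]\times\GG_m^{n-k}$ of $C[n]$, the ideals are those defining $X[k]$,
apart from repetitions and invertible ideals. So $X[n]$ restricts to $X[k]$ along
$\iota$. These identifications are compatible with each other and with the torus
actions, because this is true where $t\neq0$. The $X[n]$ therefore descend to a
family $\frX\to\frC$.

\begin{definition}
A subscheme of length $m$ in a fibre of $\frX\to\frC$ is \emph{(Li--Wu) stable}
if it lies in the smooth locus of the fibre and has finite stabiliser in the
automorphism group of the point of $\frC$. The stack $\frM$ parametrises flat
families of such subschemes.
\end{definition}

\begin{proposition}\label{prop:compare}
For the labellings \eqref{eq:labels}, the family $\frX$ and the stack $\frM$ are
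those of \cite{ST}.
\end{proposition}

\begin{proof}
Consider an open set meeting only three of the $D_i$, with equations $x,z,y$ in
increasing order of label and $xyz=t$. The ratios which matter are $x/t_{<j}$ and
$xz/t_{<j}=t_{\geq j}/y$. So there $X[n]$ is the blow-up of the ideals
$(x,t_{<j})$ and $(y,t_{\geq j})$. This is the local model of \cite{CT} for the
ordered pair of components $(\{x=0\},\{y=0\})$; see \cite[Section 3.1]{CT2},
where the $t_j$ are numbered from $1$.

For the cube this pair is $(Y_{(1)},Y_{(2)})$. For the quartic, on the
complements of $Y_4$, $Y_3$, $Y_2$ and $Y_1$, it is $(Y_1,Y_2)$, $(Y_1,Y_2)$,
$(Y_1,Y_3)$ and $(Y_4,Y_2)$. These are the choices of \cite[Section 2.2]{ST}. The
gluings and torus actions agree, as they are determined where $t\neq0$.
\end{proof}

\subsection{Local charts}

Fix a point of $X_0$, and let $I\subset[r]$ index the $D_i$ through it. On a
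small affine \'etale neighbourhood $U$ we may take $x_i=1$ for $i\notin I$, and
assume that $(x_i)_{i\in I}\colon U\to\AAA^I$ is smooth. Order $[r]\times[n]$
componentwise. For a maximal chain $P$ in $I\times[n]$, let $\AAA^P$ have
coordinates $z_{ij}$, $(i,j)\in P$, and set
\begin{equation}\label{eq:chart}
x_i=\prod_{j:\,(i,j)\in P}z_{ij},\qquad
t_j=\prod_{i:\,(i,j)\in P}z_{ij},\qquad
U_P=U\times_{\AAA^I}\AAA^P.
\end{equation}
Note that $U_P$ is smooth over $\AAA^P$.

\begin{lemma}\label{lem:charts}
The $U_P$ form an open cover of $X[n]\times_XU$.
\end{lemma}

\begin{proof}
Discarding invertible and repeated ideals, we may assume that $I=[r]$. Then $P$ is
a lattice path $(0,0)=c_0<\dots<c_{r+n}=(r,n)$. If the step arriving at
$c_l=(i,j)$ raises the first coordinate put $g_l=x_{<i}$, and otherwise put
$g_l=t_{<j}$. Put also $g_0=1$ and $g_{r+n+1}=t$. In this way the paths correspond
to the ways of merging the two lists $(x_{<i})$ and $(t_{<j})$ into one.

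Where $t\neq0$, the equations \eqref{eq:chart} are equivalent to
$z_{c_l}=g_{l+1}/g_l$. Since $t$ is not a zero divisor on $U_P$, this space is
obtained from $U\times_CC[n]$ by adjoining these fractions. Equivalently, for each
$(i,j)$ we adjoin $q_{ij}$ if $x_{<i}$ comes after $t_{<j}$ in the merged list,
and $q_{ij}^{-1}$ if it comes before. Indeed, each of these is a product of the
$z_c$, and each $z_c$ is one of these or is some $x_i$ or $t_j$. Thus $U_P$ is a
standard affine chart of the blow-up.

In the local ring of any point of the blow-up, one of $x_{<i}$ and $t_{<j}$
divides the other. So the two lists can be merged so that each term divides the
next, and the point lies in the corresponding $U_P$.
\end{proof}

In particular $X[n]$ is smooth, and is flat over $C[n]$. For
$(i,j)\in[r]\times[n]$, let $E_{ij}$ be the largest effective divisor contained in
both $\pi^*D_i$ and $\divi(t_j)$. It is $T_n$-invariant, and along an injection
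$\iota$ the divisor $E_{i,\iota(j)}$ restricts to $E_{ij}$.

\begin{corollary}\label{cor:E}
\leavevmode
\begin{enumerate}
\item $\pi^*D_i=\sum_jE_{ij}$ and $\divi(t_j)=\sum_iE_{ij}$.
\item For each $p\in X[n]$, the pairs $(i,j)$ with $p\in E_{ij}$ form a chain.
\item The point $p$ is smooth in its fibre over $C[n]$ if and only if, for each
$j$, it lies on at most one $E_{ij}$.
\end{enumerate}
\end{corollary}

\begin{proof}
On $U_P$ the divisor $E_{ij}$ is $\{z_{ij}=0\}$ if $(i,j)\in P$, and is empty
otherwise. This gives (1) and (2). The $t_j$ are products of disjoint sets of
coordinates on $\AAA^P$. So they define a smooth map exactly where each has at most
one vanishing factor, which gives (3).
\end{proof}

Let $W[n]\subset X[n]$ be the smooth locus over $C[n]$. Consider a point of $C[n]$
and put $J=\{j:t_j=0\}$. A point $p\in W[n]$ above it lies, for each $j\in J$, on
exactly one $E_{ij}$. Write $i=\alpha_p(j)$. By (2), the function
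$\alpha_p\colon J\to[r]$ is non-decreasing.

\begin{definition}
The \emph{weight} of a subscheme $Z$ of this fibre of $W[n]$, with cycle
$p_1+\dots+p_m$, is the non-decreasing function
\[
w_Z=\alpha_{p_1}+\dots+\alpha_{p_m}\colon J\longrightarrow[N],
\qquad\text{where } N=rm.
\]
\end{definition}

\subsection{The semistable degeneration}

\begin{lemma}\label{lem:stable}
A subscheme $Z$ of a fibre of $W[n]$ is stable if and only if $w_Z$ is injective.
\end{lemma}

\begin{proof}
If $J$ is empty, both conditions hold. Otherwise, by restricting along the
injection with image $J$, we may assume that $Z$ lies over the origin of $C[n]$.
Use the coordinates $\tau_j=\lambda_0\cdots\lambda_{j-1}$, $1\leq j\leq n$, on
$T_n$. The torus acts trivially on $X$ and multiplies $q_{ij}$ by $\tau_j^{-1}$.
By Corollary \ref{cor:E}(1),
\[
\divi(q_{ij})=\sum_{i'<i,\ j'\geq j}E_{i'j'}-\sum_{i'\geq i,\ j'<j}E_{i'j'}.
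\]
Let $V$ be the open subset of the fibre of $W[n]$ on which $\alpha_p$ equals a
given $\alpha$. On $V$ the function $q_{ij}$ is identically $0$ if $i>\alpha(j)$,
identically $\infty$ if $i\leq\alpha(j-1)$, and invertible otherwise. So if
$\alpha(j-1)=\alpha(j)$, the $j$-th factor of $T_n$ acts trivially on $V$. If
$\alpha(j-1)<\alpha(j)$, any element fixing a point of $V$ has $\tau_j=1$.

If $w_Z(j-1)=w_Z(j)$ for some $j$, then $\alpha_{p_a}(j-1)=\alpha_{p_a}(j)$ for
all $a$. The $j$-th factor then acts trivially near $Z$, so $Z$ is not stable. If
$w_Z$ is injective, then for each $j$ some $\alpha_{p_a}$ increases from $j-1$ to
$j$. So only the identity fixes every $p_a$, and the stabiliser of $Z$ embeds in
the permutation group of its support.
\end{proof}

A stable subscheme over $o_k$ can be placed in $X[N]$ along any increasing
injection $[k]\to[N]$. The lemma provides a preferred one, namely its weight.
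Accordingly, let $H\subset\Hilb^m(W[N]/C[N])$ be the locus of those $Z$ for which
\begin{equation}\label{eq:balanced}
w_Z(j)=j\quad\text{whenever } t_j=0.
\end{equation}
The divisor $t_j=0$ in $W[N]$ is the disjoint union of its intersections with the
$E_{ij}$. Hence $w_Z(j)=\sum_i i\cdot\operatorname{length}(Z\cap E_{ij})$ is
locally constant on the closed subset $t_j=0$ of the Hilbert scheme. Thus $H$ is
open. It is also $T_N$-invariant.

\begin{proposition}\label{prop:quotient}
We have $\frM\cong[H/T_N]$. This stack is Deligne--Mumford and semistable over $C$.
\end{proposition}

\begin{proof}
Let $\frH\to\frC$ be the relative Hilbert scheme of $m$ points on the smooth locus
of $\frX\to\frC$. Then $[H/T_N]$ is open in $\frH\times_{\frC}\frC[N]$. So
$[H/T_N]\to\frH$ is representable and \'etale, and it is an isomorphism over
$C^\circ$. Let $Z$ be a point of $\frH$ over $o_k$. By Section \ref{sec:stackC},
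its preimages in $\frH\times_{\frC}\frC[N]$ are indexed by the increasing
injections $\iota\colon[k]\to[N]$. The one indexed by $\iota$ satisfies
\eqref{eq:balanced} exactly when $\iota=w_Z$. By Lemma \ref{lem:stable}, the fibre
of $[H/T_N]$ over $Z$ is therefore a single point if $Z$ is stable, and is empty
otherwise. A representable \'etale morphism with such fibres is an open immersion,
and here the image is $\frM$.

The stabilisers are finite and the characteristic is zero, so $\frM$ is
Deligne--Mumford. By Section \ref{sec:fogarty}, $H$ is smooth over $C[N]$. Hence
$H$ is smooth, it is flat over $C$, and its special fibre is the sum of the smooth,
transverse, invariant divisors $t_j=0$. These properties descend along the smooth
cover $H\to\frM$, and so hold on any \'etale atlas.
\end{proof}

The proof also shows that the base codimension of a point of $\frM$ is the number
of components of the special fibre $\frM_0$ through it.

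\begin{proposition}\label{prop:proper}
The stack $\frM$ is proper over $C$.
\end{proposition}

\begin{proof}
As $H$ is separated and of finite type, $[H/T_N]$ is of finite type with affine
diagonal. We apply Section \ref{sec:valuative} to the dense open substack
$t\neq0$. So let $R$ be a discrete valuation ring over $C$, with valuation $v$ and
$e=v(t)<\infty$, and let $Z\subset X_K$ have length $m$. After extending $R$, the
cycle of $Z$ is $p_1+\dots+p_m$ with $p_a\in X(K)=X(R)$.

A factorisation $t=t_0\cdots t_N$ in $R$ pulls $X[N]$ back to a proper model of
$X_K$. Each $p_a$ extends to a section of this model, whose closed point we call
$\bar p_a$. The flat limit $\bar Z$ of $Z$ has cycle $\bar p_1+\dots+\bar p_m$.
Since $T_N$-torsors over $R$ are trivial, the extensions of $Z$ to $\frM(R)$ are
given by the factorisations for which $\bar Z\in H$. Factorisations with the same
valuations differ by an element of $T_N(R)$, and give isomorphic extensions. So we
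must show that $\bar Z\in H$ for exactly one choice of $(v(t_0),\dots,v(t_N))$.

Record this choice as the non-decreasing sequence $B\colon\{1,\dots,e\}\to[N]$
which takes the value $j$ exactly $v(t_j)$ times. Every non-decreasing sequence
occurs, and the image of $B$ is the set of $j$ for which $t_j$ vanishes at the
closed point. Likewise, let $A_a\colon\{1,\dots,e\}\to[r]$ be the non-decreasing
sequence which takes the value $i$ exactly $v(p_a^*D_i)$ times. It does not depend
on the factorisation. We claim that $\bar Z\in H$ if and only if
\begin{equation}\label{eq:sum}
B=A_1+\dots+A_m.
\end{equation}
The right-hand side is non-decreasing with values in $[N]$, so the claim finishes
the proof.

Fix $a$, and write down each pair $(i,j)$ as many times as the section $p_a$ meets
$E_{ij}$, counted with multiplicity. By Corollary \ref{cor:E}(2) the list can be put
in non-decreasing order. By Corollary \ref{cor:E}(1) its first coordinates then form
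$A_a$, and its second coordinates form $B$. Hence
\[
\bar p_a\in E_{ij}\iff (i,j)=(A_a(l),B(l))\text{ for some } l.
\]
By Corollary \ref{cor:E}(3), it follows that $\bar p_a\in W[N]$ if and only if $A_a$
is constant on each level set of $B$. In that case $A_a=\alpha_{\bar p_a}\circ B$.

If $\bar Z\in H$, we obtain $\sum A_a=w_{\bar Z}\circ B=B$. Conversely, suppose that
\eqref{eq:sum} holds. The $A_a$ are non-decreasing, so each is constant on the level
sets of their sum $B$. Thus $\bar Z\subset W[N]$ and
$w_{\bar Z}\circ B=\sum A_a=B$, which is \eqref{eq:balanced}.
\end{proof}

\begin{example}
Let $r=m=2$, and suppose that $(x_0,x_1,x_2)$ has valuations $(1,2,2)$ at $p_1$ and
$(2,2,1)$ at $p_2$. Then $B=(0,1,1,2,2)+(0,0,1,1,2)=(0,1,2,3,4)$. So all five $t_j$
are uniformisers, and the limit has base codimension $5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Over $C^\circ$ we have $\frX=X$, and $\frM$ is the relative Hilbert scheme. With
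Propositions \ref{prop:quotient} and \ref{prop:proper}, this proves the first
assertion.

Now let $X$ be a Kulikov model, with $2$-form $\omega$. Let $\frM'\subset\frM$ be
the open substack of base codimension at most $1$. Its complement has codimension at
least $2$. It is the part of $\frM$ over the open substack $\frC[0]=C$ of $\frC$, so
$\frM'=\Hilb^m(W[0]/C)$, where $W[0]$ is the smooth locus of $X\to C$. Both $W[0]$
and $\frM'$ are smooth over $C$, so their relative logarithmic forms are ordinary
relative forms.

On the reduced subschemes in $\frM'$ put $\sigma=\sum_a\mathrm{pr}_a^*\omega$. Given
any $Z\in\frM'$, choose relative analytic coordinates with $\omega=d\xi\wedge d\eta$
near each point of its support. Translate and shrink these charts so that their
images in $\CC^2\times C$ are disjoint. They identify a neighbourhood of $Z$ with an
open subset of $\Hilb^m(\CC^2)\times C$, and $\sigma$ with
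$\sum_a d\xi_a\wedge d\eta_a$. By Section \ref{sec:HK}, $\sigma$ is regular and
non-degenerate on all of $\frM'$.

Since $\frM$ is smooth and $\Omega^2_{\frM/C}(\log\frM_0)$ is locally free, $\sigma$
extends to $\frM$. Then $\wedge^m\sigma$ is a section of a line bundle with no zeros
in codimension $1$, so it has no zeros. Finally, Section \ref{sec:HK} shows that the
general fibre is irreducible holomorphic symplectic. It also shows that the type is
that of $X\to C$, because $\delta$ is monodromy invariant.
\end{proof}

\section{Dual complex computations}\label{sec:dual}

\subsection{General results}

The $k$-simplices of the dual complex of a simple normal crossings divisor
correspond to the connected components of the locus where exactly $k+1$ of its
components meet. We call these the \emph{strata}. The faces of a simplex are found
by moving off one component at a time.

Let $\Gamma_k$ be the set of pairs $(\alpha,S)$, where $\alpha\colon[k]\to[r]$ is
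non-decreasing and $S$ is a connected component of
$D_{\alpha(0)}\cap\dots\cap D_{\alpha(k)}$. These sets form a simplicial set
$\Gamma$. The degeneracies repeat an entry of $\alpha$. The faces delete an entry and
replace $S$ by the component containing it. The realisation $|\Gamma|$ is the dual
complex of $X_0$.

A $k$-simplex of $\Sym^m\Gamma=\Gamma^m/\mathfrak S_m$ is an unordered $m$-tuple of
elements $(\alpha_a,S_a)$ of $\Gamma_k$. It is degenerate when there is a $j$ with
$\alpha_a(j-1)=\alpha_a(j)$ for all $a$. So it is non-degenerate exactly when
$\sum\alpha_a$ is injective. This condition passes to faces, and so the
non-degenerate simplices form a delta-complex with realisation $|\Sym^m\Gamma|$.

\begin{lemma}\label{lem:components}
Let $W_k$ be the fibre of $W[k]$ over the origin. Its connected components are the
sets
\[
V_\gamma=\{p\in W_k:\alpha_p=\alpha,\ \pi(p)\in S\},\qquad
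\gamma=(\alpha,S)\in\Gamma_k.
\]
\end{lemma}

\begin{proof}
These sets are open and partition $W_k$, so we must show that each is non-empty and
connected. Let $I$ be the image of $\alpha$. Then $\pi$ maps $V_\gamma$ to
$S^\circ=S\setminus\bigcup_{i\notin I}D_i$, which is non-empty and connected. Take a
neighbourhood $U$ of a point of $S^\circ$ as in Lemma \ref{lem:charts}, and a maximal
chain $P\subset I\times[k]$ containing all the pairs $(\alpha(j),j)$. Away from the
$E_c$ with $c\notin P$, the function $g_l$ in the proof of that lemma has divisor
$E_{c_0}+\dots+E_{c_{l-1}}$, so the fractions $g_{l+1}/g_l$ are regular. Hence the
part of $V_\gamma$ over $U$ lies in $U_P$. It is given there by
$z_{\alpha(j),j}=0$ for all $j$, with the other $|I|-1$ coordinates non-zero. So
$V_\gamma$ is a bundle over $S^\circ$ with fibre $\GG_m^{|I|-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
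Exactly $k+1$ components of $\frM_0$ meet along the locus of base codimension $k+1$.
This locus is the quotient by $T_k$ of the stable part of $\Hilb^m(W_k)$. By Lemma
\ref{lem:components} and Section \ref{sec:fogarty}, the connected components of
$\Hilb^m(W_k)$ are the products
\[
\prod_{\gamma\in\Gamma_k}\Hilb^{m_\gamma}(V_\gamma),\qquad \sum_\gamma m_\gamma=m.
\]
They are indexed by the $k$-simplices of $\Sym^m\Gamma$. By Lemma \ref{lem:stable},
the stable part is the union of those indexed by non-degenerate simplices. As $T_k$
is connected, their quotients are the strata, and these have dimension $2m-k$.

To find the $j$-th face, deform a subscheme over the $t_j$-axis of $C[k]$, which is
possible by smoothness of the Hilbert scheme. A point of $V_{(\alpha,S)}$ stays on
$E_{\alpha(j'),j'}$ for all $j'\neq j$. Its image in $X$ therefore stays in the
component of $\bigcap_{j'\neq j}D_{\alpha(j')}$ containing $S$. This is the $j$-th
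face map of $\Gamma$, applied to each point, which proves the description of $\Pi$.

Realisation commutes with finite products and with quotients, so
$|\Pi|\cong\Sym^m|\Gamma|$. In type III this is $\Sym^m(\CC\PP^1)=\CC\PP^m$.
\end{proof}

The homeomorphism type agrees with that of the essential skeleton, which was found by
Brown and Mazzon \cite{BM}. For $m=2$, the strata of dimension $d$ have base
codimension $5-d$, as in \cite{ST}.

\begin{corollary}\label{cor:count}
For a type III Kulikov model with $F$ triple points, the number of $k$-simplices of
$\Pi$ is
\[
f_k=\sum_{j=0}^k(-1)^{k-j}\binom kj s_j,\qquad\text{where }
s_j=\binom{\frac F2(j+1)^2+m+1}{m}.
\]
\end{corollary}

\begin{proof}
In any simplicial set, each simplex is uniquely a degeneracy of a non-degenerate one,
and a non-degenerate $j$-simplex accounts for $\binom kj$ simplices of dimension $k$.
A triangulated sphere with $F$ triangles has $3F/2$ edges and $2+F/2$ vertices. So
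$\Gamma_k$ has $2+\frac F2(k+1)^2$ elements, and $\Sym^m\Gamma$ has $s_k$ simplices of
dimension $k$. Now invert the relation $s_k=\sum_j\binom kjf_j$.
\end{proof}

\subsection{Quartic degeneration}

Here $F=4$. For $m=2$ we have $(s_0,\dots,s_4)=(10,55,210,595,1378)$, and so
\[
(f_0,\dots,f_4)=(10,45,110,120,48).
\]

\begin{remark}
In this case our torus has rank $N=3m$, while \cite{ST} works with rank $2m$. The
larger rank is needed. Suppose that an open substack of $[\Hilb^m(W[n]/C[n])/T_n]$
maps isomorphically to $\frM$. Then each component of $\frM_0$ lies over one divisor
$t_j=0$, and $j$ strictly increases along each directed edge of $\Pi$. Moving the
points one at a time from $D_0$ to $D_1$, then to $D_2$, then to $D_3$, gives a
directed path with $3m$ edges. Hence $n\geq3m$.
\end{remark}

\subsection{Cube degeneration}

Here $F=8$. For $m=2$ we have $(s_0,\dots,s_4)=(21,171,741,2211,5253)$, and so
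\[
(f_0,\dots,f_4)=(21,150,420,480,192).
\]
The number of edges is given as $120$ in \cite{ST}. The value $150$ is also forced by
the other four numbers, on which we agree, since $\chi(\CC\PP^2)=3$.

\end{document}
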